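\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{\it Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{A Sharp Trade-off for Subspace Approximation with Outliers\\ via Greedy Least-Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much extra dimension, and how many extra discarded points, a polynomial-time algorithm needs in order to fit a subspace to arbitrary data with outliers. Let $P\subset\R^N$ consist of $M$ points, and let $\opt$ be the smallest least-squares error that an $n$-dimensional subspace attains once $t$ points are discarded. For every $D>n$ we give a deterministic algorithm that finds a subspace of dimension at most $D$ whose error, once $Dt/(D-n)$ points are discarded, is at most $\opt$ itself. Thus dimension $\lceil\alpha n\rceil$ and $\beta t$ outliers suffice, with no loss in the error, whenever $1/\alpha+1/\beta\le1$. If $1/\alpha+1/\beta>1$, we show that every finite approximation factor is NP-hard under the Small Set Expansion Hypothesis. The same threshold governs constant-factor approximation of the $\ell_p$ norm of the distances for all $1\le p\le\infty$. The method also finds a $(1+\epsilon)$-approximate least-squares subspace of dimension $n$ after discarding $O(nt/\epsilon)$ points.
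\end{abstract}

\section{Introduction}

One badly placed point can ruin a least-squares subspace. A standard remedy is to let the fit ignore a prescribed number of points. Given $M$ points $P\subset\R^N$ and integers $n$ and $t$, \emph{subspace approximation with outliers} asks for an $n$-dimensional linear subspace $\cS$ that minimizes the trimmed error
\[
e^{(p)}_t(P,\cS):=\min_{Q\subseteq P,\ |Q|\ge M-t}\Big(\sum_{\x\in Q}d(\x,\cS)^p\Big)^{1/p}.
\]
Here $d(\x,\cS)$ is the Euclidean distance, and the $\ell_p$ sum is read as a maximum when $p=\infty$. We write $\opt^{(p)}_{n,t}(P)$ for the minimum. The case $p=2$ is known as PCA with outliers, and the case of zero error as robust subspace recovery.

It is NP-hard to decide whether the minimum is zero \cite{Kha}, so a multiplicative guarantee requires some relaxation. Call $\cS$ an \emph{$(\alpha,\beta,\gamma)$-approximation} if
\[
\dim\cS\le\lceil\alpha n\rceil\qquad\text{and}\qquad e^{(p)}_{\beta t}(P,\cS)\le\gamma\cdot\opt^{(p)}_{n,t}(P).
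\]
We ask for which constants $\alpha,\beta,\gamma$ such a subspace can be computed in polynomial time, with no assumption on $P$. To our knowledge it was open, even for $p=2$, whether any three constants will do.

\subsection{Results and Previous Work for the $p=2$ Case}

Most work on robust subspace fitting assumes a model for the inliers or the outliers (see the survey \cite{LM}). For example, Hardt and Moitra \cite{HM} recover a subspace that contains more than an $n/N$ fraction of the points exactly, provided that the points are otherwise in general position. For arbitrary data there is an exact algorithm with runtime $M^{O(N^2)}$ \cite{SFGP}, and an approximation scheme whose exponent grows polynomially with $n/\epsilon$ \cite{DFPS}.

The closest earlier work is that of Bhaskara and Kumar \cite{BK}. In randomized polynomial time they obtain $\gamma=1+\epsilon$ and $\beta=1+\delta$ with a subspace of dimension $n\cdot{\rm poly}(1/\epsilon)\cdot(\log(M/t)+1/\delta)$. They also analyze an iterated singular value decomposition (SVD), for which both $\alpha$ and $\beta$ grow with the logarithm of a condition number.

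We obtain $\gamma=1$ and $\beta=1+\delta$ with dimension $\lceil(1+1/\delta)n\rceil$, deterministically, using at most $(1+\delta)t+1$ SVDs (Theorem~\ref{thm:main}). In other words, an $(\alpha,\beta,1)$-approximation can be computed whenever $1/\alpha+1/\beta\le1$. When the optimum is zero, this trade-off also follows from submodular minimization by a standard Lagrangian argument. The content of the theorem is that noise costs nothing. If the dimension may not increase at all, we obtain $\gamma^2=1+\epsilon$ with $\beta=(n+1)(1+1/\epsilon)$ (Theorem~\ref{thm:rank}).

Our algorithm resembles the greedy least-squares method of Iwen and Krahmer \cite{IK}, which was designed for data without outliers. They fit a least-squares subspace, set aside the best-fitted half of the points, fit the rest again, and return the span of all the fits. Their analysis uses the fact that every subset of a nearly $n$-dimensional set is nearly $n$-dimensional, so that each fit can be compared with one fixed optimum. We also refit in a loop and make such a comparison, but peel off different points. Residuals are a poor guide here, since a distant outlier attracts the fit and has a small residual. We use each point's \emph{leverage} on the current $D$-dimensional fit instead. The leverages sum to $D$, and we prove the following dichotomy (Lemma~\ref{lem:key}): either the remaining inliers hold less than $n$ of this total, or the current fit is at least as good for them as their own best $n$-dimensional subspace. In the first case peeling falls largely on outliers. In the second we are done. Only one fit is returned, so no logarithm enters the dimension.

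Removing points according to a score is familiar from robust statistics \cite{DV,XCM,DKK}, and our deterministic bookkeeping is the local-ratio technique of \cite{BE}. The dichotomy is the ingredient that we believe to be new.

\subsection{Results and Previous Work on Other Exponents and on Hardness}

For general $p$, Deshpande and Pratap \cite{DP} give a dimensionality reduction under the assumption that the inliers account for a fixed fraction of the total error. Gao, Shan, Srinivas and Vijayaraghavan \cite{GSSV} derive a worst-case guarantee for noisy subspace recovery from an algorithm for confidence ellipsoids. Their dimension bound has an additive term proportional to $N$.

We show that for every $p\in[1,\infty]$ a constant $\gamma$ is achievable as soon as $1/\alpha+1/\beta<1$, up to an additive error that can be made exponentially small (Theorem~\ref{thm:lp}). For $2<p\le\infty$ it suffices that
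\begin{equation}
(1-1/\beta)(1-1/\gamma^2)>1/\alpha.
\label{eq:region}
\end{equation}
In particular, dimension $O(n/(\epsilon\delta))$ gives $\gamma=1+\epsilon$ with $(1+\delta)t$ outliers. As in \cite{IK}, the $\ell_p$ problem is handled through least-squares fits, which in our case are reweighted.

On the negative side, \cite{HM,BK} used the Small Set Expansion Hypothesis (SSEH) of \cite{RS} to show that some relaxation is unavoidable. Starting from a theorem of Manurangsi \cite{Man}, we show under the same hypothesis that no finite $\gamma$ is achievable, for any $p$, when $1/\alpha+1/\beta>1$ (Theorem~\ref{thm:hard}). For $p=2$ this settles the question for all constants $\alpha$ and $\beta$: the best achievable $\gamma$ is at most $1$ if $1/\alpha+1/\beta\le 1$, and is infinite otherwise.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and collects the facts that we use. Section~\ref{sec:ls} presents the greedy algorithm and the results for $p=2$. Section~\ref{sec:lp} treats the other exponents, and Section~\ref{sec:hard} proves the matching hardness result.

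\section{Preliminaries: Notation and Background}
\label{sec:prelim}

For a symmetric matrix $A\in\R^{N\times N}$ we write $\lambda_1(A)\ge\dots\ge\lambda_N(A)$ for its eigenvalues and $A^\dagger$ for its pseudoinverse. The matrix $A_+$ is obtained by replacing the negative eigenvalues of $A$ with zero, and $A_-:=A_+-A$. The symbol $\preceq$ denotes the positive semidefinite order. We set
\[
T_n(A):=\sum_{j>n}\lambda_j(A).
\]
For a function $\tau$ on points and a set $J$, let $\tau(J):=\sum_{\x\in J}\tau(\x)$. Point sets may contain repetitions. For the algorithms we count arithmetic operations and, as in \cite{IK}, treat the SVD as exact.

\subsection{Distances and Fractional Projections}

For $J\subseteq P$ let $d^{(p)}(J,\cS)$ be the $\ell_p$ norm of the vector $(d(\x,\cS))_{\x\in J}$, and let $d^{(p)}_n(J)$ be its minimum over subspaces of dimension at most $n$. Then $\opt^{(p)}_{n,t}(P)=d_n^{(p)}(P^*)$ for some $P^*\subseteq P$ with $|P\setminus P^*|\le t$. We call $P^*$ the set of inliers. For real $D\in(0,N]$ define the set of fractional projections
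\[
\cZ_D:=\{Z\in\R^{N\times N}\ |\ 0\preceq Z\preceq I,\ \tr Z=D\}.
\]
The following facts are standard. Proofs are given in Appendix~\ref{app}.

\begin{lem}\label{lem:basic}
Let $C\succeq0$ be an $N\times N$ matrix.
\begin{enumerate}
\item If $J\subseteq J'$, then $d_n^{(p)}(J)\le d_n^{(p)}(J')$.
\item If $B=\sum_{\x\in J}w(\x)\x\x^T$ with $w\ge0$, then $T_n(B)=\min_{\dim\cF\le n}\sum_{\x\in J}w(\x)d(\x,\cF)^2$.
\item Let $Z$ maximize $\tr(ZC)$ over $\cZ_D$, and let $\theta:=\lambda_{\lceil D\rceil}(C)$. Then $Z$ commutes with $C$, it vanishes on the eigenspaces of $C$ with eigenvalue below $\theta$, and $CZ=(C-\theta I)_++\theta Z$.
\item If $0\preceq B\preceq C$ and $\kappa>0$, then $\tr((C+\kappa I)^{-1}B)\le n+T_n(B)/\kappa$.
\end{enumerate}
\end{lem}

When describing algorithms we assume that $P$ spans $\R^N$, so that $N\le M$, and that $1\le n<N$. We also assume that $\beta t<M$, since otherwise every subspace has trimmed error zero.

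\subsection{Balanced Bicliques}

We use the SSEH only through the next result. A similar gap was obtained earlier by Bansal and Khot \cite{BaKh} from a variant of the Unique Games Conjecture.

\begin{thm}[Manurangsi \cite{Man}]\label{thm:man}
Assume the SSEH, and fix $\delta>0$. Given a bipartite graph with $m$ vertices on each side, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(Y)] it contains a complete bipartite subgraph with at least $(1/2-\delta)m$ vertices on each side;
\item[(N)] it contains no complete bipartite subgraph with at least $\delta m$ vertices on each side.
\end{enumerate}
\end{thm}

\section{Least-Squares Results}
\label{sec:ls}

All of our algorithms run the same loop. A \emph{fitting rule} assigns to every nonempty $Q\subseteq P$ a subspace $\cS_Q$ and a probability measure $\pi_Q$ on $Q$. Given a rule and $\beta>1$, set $Q:=P$ and give every point the budget $b(\x):=1$. Then repeat the following steps $\lfloor\beta t\rfloor+1$ times, or until $Q$ is empty.
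\begin{enumerate}
\item[(i)] Compute $\pi_Q$, and record $\cS_Q$.
\item[(ii)] Let $s:=\min\{b(\x)/\pi_Q(\x)\ |\ \x\in Q,\ \pi_Q(\x)>0\}$, and subtract the charge $s\,\pi_Q(\x)$ from each budget $b(\x)$, $\x\in Q$.
\item[(iii)] Remove from $Q$ every point whose budget is now zero.
\end{enumerate}
The output is the recorded subspace with the smallest trimmed error $e^{(p)}_{\beta t}(P,\cdot)$.

We say that a rule is \emph{$(\phi,\gamma,\zeta)$-reliable} if, for all $J\subseteq Q\subseteq P$,
\[
\pi_Q(J)\ge\phi\quad\Longrightarrow\quad d^{(p)}(J,\cS_Q)\le\gamma\cdot d^{(p)}_n(J)+\zeta.
\]

\begin{lem}\label{lem:peel}
Let $\phi\in(0,1)$ and $\beta:=1/(1-\phi)$. For any fitting rule, the loop reaches a set $Q$ such that $J:=P^*\cap Q$ satisfies
\[
\pi_Q(J)\ge\phi\qquad\text{and}\qquad|J|\ge M-\beta t.
\]
If the rule is $(\phi,\gamma,\zeta)$-reliable, then the output $\cS$ satisfies $e^{(p)}_{\beta t}(P,\cS)\le\gamma\cdot\opt^{(p)}_{n,t}(P)+\zeta$.
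\end{lem}

\noindent\textit{Proof:} Call a round good if $\pi_Q(P^*\cap Q)\ge\phi$. In a round that is not good, the amount charged to $P^*$ is at most $\phi/(1-\phi)=\beta-1$ times the amount charged to $P\setminus P^*$. Budgets never become negative, so $P\setminus P^*$ is charged at most $t$ in total. Hence, as long as no good round has occurred, $P^*$ has been charged at most $(\beta-1)t$.

Every removed point has been charged exactly $1$. So before the first good round at most $(\beta-1)t$ inliers, and at most $\beta t<M$ points in all, are removed. Each round removes at least one point. A good round therefore occurs among the first $\lfloor\beta t\rfloor+1$, and in the first one $|J|\ge(M-t)-(\beta-1)t$.

For a reliable rule, part (1) of Lemma~\ref{lem:basic} gives, in that round,
\[
e^{(p)}_{\beta t}(P,\cS_Q)\le d^{(p)}(J,\cS_Q)\le\gamma\, d_n^{(p)}(J)+\zeta\le\gamma\, d_n^{(p)}(P^*)+\zeta.
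\]
The output is at least as good as $\cS_Q$. \qed

\medskip
The next lemma is the dichotomy announced in the introduction. One should think of $C$ as $\sum\x\x^T$ over the current set, and of $B$ as the same sum over the inliers in it.

\begin{lem}\label{lem:key}
Let $0\preceq B\preceq C$, let $n<D\le N$, and suppose that $\theta:=\lambda_{\lceil D\rceil}(C)>0$. Let $Z$ maximize $\tr(ZC)$ over $\cZ_D$, and set $\ell:=\tr(C^\dagger ZB)$. Then
\begin{equation}
0\le\tr\big((I-Z)B\big)\le T_n(B)-\theta\,(\ell-n).
\label{eq:key}
\end{equation}
\end{lem}

\noindent\textit{Proof:} The first inequality holds because $I-Z$ and $B$ are positive semidefinite. For the second, put $K:=(C^\dagger)^{1/2}B(C^\dagger)^{1/2}$. Since $0\preceq B\preceq C$, we have $0\preceq K\preceq I$ and $B=C^{1/2}KC^{1/2}$. By part (3) of Lemma~\ref{lem:basic}, $Z$ commutes with $C$. Hence $\tr(KZ)=\ell$, and
\begin{equation}
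\tr(ZB)=\tr(KCZ)=\tr\big(K(C-\theta I)_+\big)+\theta\ell.
\label{eq:captured}
\end{equation}
The matrix $B$ has the same eigenvalues as $K^{1/2}CK^{1/2}$. From $C\preceq\theta I+(C-\theta I)_+$ and $K\preceq I$ we get
\[
K^{1/2}CK^{1/2}\preceq\theta I+K^{1/2}(C-\theta I)_+K^{1/2}.
\]
The last term is positive semidefinite, so its $n$ largest eigenvalues sum to at most its trace. Therefore
\[
\sum_{j\le n}\lambda_j(B)\le n\theta+\tr\big(K(C-\theta I)_+\big)=\tr(ZB)-\theta(\ell-n),
\]
where we used \eqref{eq:captured}. Subtracting both sides from $\tr B$ gives \eqref{eq:key}. \qed

\medskip
We can now prove the main results for $p=2$.

\begin{thm}\label{thm:main}
Let $D>n$ be an integer, and let $\beta:=D/(D-n)$. There is a deterministic $O((\beta t+1)MN^2)$-time algorithm that outputs a subspace $\cS$ of dimension at most $D$ with
\[
e^{(2)}_{\beta t}(P,\cS)\le\opt^{(2)}_{n,t}(P).
\]
In particular, an $(\alpha,\beta',1)$-approximation can be computed in polynomial time whenever $1/\alpha+1/\beta'\le1$.
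\end{thm}

\noindent\textit{Proof:} Given $Q$, let $C:=\sum_{\x\in Q}\x\x^T$. If $C$ has rank less than $D$, let $\cS_Q$ be the span of $Q$ and let $\pi_Q$ be uniform. Every subset of $Q$ then has error zero.

Otherwise, let ${\bf u}_1,\dots,{\bf u}_D$ be orthonormal eigenvectors for the $D$ largest eigenvalues of $C$. Let $\cS_Q$ be their span, and let $Z$ be the orthogonal projection onto it. Define the leverage scores
\[
\tau(\x):=\x^TC^\dagger Z\x=\sum_{j\le D}\frac{\langle\x,{\bf u}_j\rangle^2}{\lambda_j(C)}.
\]
They satisfy $\tau(Q)=D$, so $\pi_Q:=\tau/D$ is a probability measure. For $J\subseteq Q$, apply Lemma~\ref{lem:key} to $B:=\sum_{\x\in J}\x\x^T$. Here $\ell=\tau(J)$, so part (2) of Lemma~\ref{lem:basic} gives
\begin{equation}
0\le d^{(2)}(J,\cS_Q)^2\le d^{(2)}_n(J)^2-\theta\,(\tau(J)-n),\qquad\theta=\lambda_D(C).
\label{eq:ls}
\end{equation}
Thus the rule is $(n/D,1,0)$-reliable, and Lemma~\ref{lem:peel} gives the error bound.

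Each round takes one SVD, one pass to compute scores and distances, and one selection to evaluate the trimmed error. This costs $O(MN^2)$. For the last statement take $D=\lceil\alpha n\rceil$, so that $D/(D-n)\le\alpha/(\alpha-1)\le\beta'$. \qed

\begin{rem}
The condition $\beta t<M$ says that the fraction of inliers exceeds $n/D$. This is the threshold of \cite{HM} with $D$ in place of $N$, so the theorem has content even when most points are outliers. Apart from its length, the sequence of subspaces depends only on $P$ and $D$. One run therefore serves all $n<D$ and all $t$. Since an affine $n$-flat lies in a linear subspace of dimension $n+1$, the theorem also applies to affine fitting with $n+1$ in place of $n$.
\end{rem}

\begin{thm}\label{thm:rank}
Let $\epsilon>0$ and $\beta:=(n+1)(1+1/\epsilon)$. There is a deterministic $O((\beta t+1)MN^2)$-time algorithm that outputs a subspace $\cS$ of dimension at most $n$ with
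\[
e^{(2)}_{\beta t}(P,\cS)\le\sqrt{1+\epsilon}\cdot\opt^{(2)}_{n,t}(P).
\]
\end{thm}

\noindent\textit{Proof:} Use the rule above with $D=n+1$, but when $C$ has rank at least $n+1$ record only $\cS'_Q:={\rm span}({\bf u}_1,\dots,{\bf u}_n)$. Let $\phi:=1-1/\beta$. If $\pi_Q(J)\ge\phi$, then $\tau(J)\ge n+1/(1+\epsilon)$. By \eqref{eq:ls} this forces $\theta\le(1+\epsilon)\,d^{(2)}_n(J)^2$.

Dropping ${\bf u}_{n+1}$ increases the squared error on $J$ by ${\bf u}_{n+1}^TB{\bf u}_{n+1}\le\theta$. Using \eqref{eq:ls} again,
\[
d^{(2)}(J,\cS'_Q)^2\le d_n^{(2)}(J)^2+\theta\,(n+1-\tau(J))\le d_n^{(2)}(J)^2+\frac{\epsilon\,\theta}{1+\epsilon}\le(1+\epsilon)\,d^{(2)}_n(J)^2.
\]
The rule is thus $(\phi,\sqrt{1+\epsilon},0)$-reliable, and Lemma~\ref{lem:peel} applies. \qed

\begin{rem}
The loop also gives a dimensionality reduction in the sense of \cite{IK}. Take $D=\lceil n(1+1/\epsilon)(1+1/\delta)\rceil$ and $\beta=1+\delta$. Then one of the recorded subspaces \emph{contains} a subspace $\cF$ of dimension at most $n$ with $e^{(2)}_{\beta t}(P,\cF)\le\sqrt{1+\epsilon}\cdot\opt^{(2)}_{n,t}(P)$.

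To see this, take $Q$ and $J$ from Lemma~\ref{lem:peel}. The claim is clear if $\cS_Q$ contains $Q$. Otherwise $\tau(J)\ge n(1+1/\epsilon)$, so $n\theta\le\epsilon\, d^{(2)}_n(J)^2$ by \eqref{eq:ls}. Let $X$ have the points of $J$ as columns. Then $X^TX\preceq X^TZX+\theta I$. Hence the best $n$-dimensional subspace of $\cS_Q$ has squared error at most $d^{(2)}_n(J)^2+n\theta$ on $J$.
\end{rem}

\section{Results for $p\neq2$}
\label{sec:lp}

By Lemma~\ref{lem:peel}, it remains to construct reliable rules. The rules below compute their weights only approximately, so we allow an additive error $\zeta\in(0,1)$. We scale $P$ so that $\|\x\|_2\le1$ for all $\x\in P$. We may also assume that $\|\x\|_2\ge\zeta/M$: deleting the shorter points does not increase the optimum, and restoring them adds at most $\zeta$ to any error.

For $p>2$ we take the weights from the convex relaxation of \cite{VVYZ,DTV}.

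\begin{lem}\label{lem:large}
Let $2<p<\infty$, $\gamma>1$, and $n<D<(1-\gamma^{-2})N$. There is an $(n/D,\gamma,\gamma\zeta)$-reliable rule with $\dim\cS_Q\le D/(1-\gamma^{-2})$. For fixed $\gamma$, it can be evaluated in time polynomial in $M$, $p$, $1/(p-2)$ and $\log(1/\zeta)$.
\end{lem}

\noindent\textit{Proof:} For $Z\in\cZ_D$ put $\rho(\x):=(\x^T(I-Z)\x)^{1/2}\in[0,1]$. The function $f(Z):=\frac2p\sum_{\x\in Q}\rho(\x)^p$ is convex, and its gradient is $-C$, where
\[
C:=\sum_{\x\in Q}\rho(\x)^{p-2}\,\x\x^T.
\]
Let $\nu:=\zeta^p/(4M)$. We first find $Z\in\cZ_D$ such that
\begin{equation}
\tr\big((Y-Z)C\big)\le\nu^2\quad\text{for all }Y\in\cZ_D.
\label{eq:gap}
\end{equation}
To do so, let $a:=\min\{1,(p-2)/2\}$. On $[0,1]$ we have $|u^{(p-2)/2}-v^{(p-2)/2}|\le p|u-v|^a$. Comparing $f(Z)$ with $f(Z+s(Y-Z))$ for $s\in(0,1)$ therefore gives
\[
\tr\big((Y-Z)C\big)\le(f(Z)-\min f)/s+pMs^a.
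\]
Choose $s$ so that $pMs^a=\nu^2/2$, and minimize $f$ to within $s\nu^2/2$. The ellipsoid method \cite{GLS} does this in the stated time, and \eqref{eq:gap} follows.

Let $\cS_Q$ be spanned by the eigenvectors of $Z$ with eigenvalue above $1-\gamma^{-2}$. Since $\tr Z=D$, the dimension bound holds. On $\cS_Q^\perp$ the eigenvalues of $I-Z$ are at least $\gamma^{-2}$, so
\begin{equation}
d(\x,\cS_Q)\le\gamma\,\rho(\x)\quad\text{for all }\x\in Q.
\label{eq:round}
\end{equation}

Lemma~\ref{lem:key} needs an exact maximizer, which we obtain by perturbing $C$. Let $Z'$ be the point of $\cZ_D$ nearest to $Z+C$ in Frobenius norm. It is found by shifting and clipping the eigenvalues of $Z+C$, and it satisfies
\begin{equation}
\tr\big((C+Z-Z')(Y-Z')\big)\le0\quad\text{for all }Y\in\cZ_D.
\label{eq:proj}
\end{equation}
Taking $Y=Z$ and using \eqref{eq:gap} gives $\|Z-Z'\|_F\le\nu$. Set $C':=C+Z-Z'+2\nu I$, so that $C+\nu I\preceq C'\preceq C+3\nu I$. All elements of $\cZ_D$ have the same trace, so \eqref{eq:proj} shows that $Z'$ maximizes $\tr(YC')$ over $Y\in\cZ_D$. Let $\theta:=\lambda_{\lceil D\rceil}(C')>0$, and define
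\[
\tau(\x):=\rho(\x)^{p-2}\,\x^T(C')^{-1}Z'\x.
\]
By part (3) of Lemma~\ref{lem:basic} we have $0\preceq(C')^{-1}Z'\preceq Z'/\theta$. Thus $\tau\ge0$, and
\[
\tau(Q)=\tr\big((C')^{-1}Z'C\big)\ge D-3\nu D/\theta.
\]
Let $\pi_Q:=\tau/\tau(Q)$, or the uniform measure if $\tau(Q)=0$.

Suppose that $\pi_Q(J)\ge n/D$. Then $\tau(J)\ge(n/D)\,\tau(Q)$, and so $\theta(\tau(J)-n)\ge-3n\nu$. Apply Lemma~\ref{lem:key} to $C'$, $Z'$ and $B:=\sum_{\x\in J}\rho(\x)^{p-2}\x\x^T\preceq C'$. Writing $r:=(\sum_{\x\in J}\rho(\x)^p)^{1/p}$, and using $\tr B\le M$ and $n\le M$, we find
\[
r^p=\tr\big((I-Z)B\big)\le\tr\big((I-Z')B\big)+M\nu\le T_n(B)+4M\nu\le r^{p-2}\,d^{(p)}_n(J)^2+\zeta^p.
\]
The last step is part (2) of Lemma~\ref{lem:basic} followed by H\"older's inequality. Hence either $r\le\zeta$ or $r^2\le d^{(p)}_n(J)^2+\zeta^2$. In both cases \eqref{eq:round} gives $d^{(p)}(J,\cS_Q)\le\gamma(d_n^{(p)}(J)+\zeta)$. \qed

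\medskip
For $p<2$ the function $f$ is not convex. We use ridge leverage scores instead (see, e.g., \cite{CMM}), with weights computed by the fixed-point iteration of Cohen and Peng \cite{CP}.

\begin{lem}\label{lem:small}
Let $1\le p<2$, $\eta\in(0,1/2]$, and $D>(1+2\eta)n$. There is a $\big((1+2\eta)n/D,\ 12\eta^{-5/2}D/n,\ \zeta\big)$-reliable rule with $\dim\cS_Q\le(1+\eta)D$. It can be evaluated in time polynomial in $M$ and $\log(D/(\eta\zeta))$.
\end{lem}

\noindent\textit{Proof:} For $\kappa>0$ and positive weights $w$ on $Q$, put
\[
C:=\sum_{\x\in Q}w(\x)\x\x^T,\qquad\rho(\x)^2:=\kappa\,\x^T(C+\kappa I)^{-1}\x\le1,\qquad\tau(\x):=w(\x)\rho(\x)^2/\kappa.
\]
If every weight changes by a factor in $[e^{-a},e^a]$, then so does every $\rho(\x)^2$. The map $w\mapsto\rho^{p-2}$ is therefore a contraction, with factor at most $1/2$, in the metric $\|\log w-\log w'\|_\infty$. For $w\equiv1$ we have $\rho(\x)^2\ge\kappa\zeta^2/(M^2(M+\kappa))$. Iterating from there, we reach weights with $1/2\le w/\rho^{p-2}\le2$ within the stated time for each $\kappa$ used below. Denote the resulting quantities by $w_\kappa,C_\kappa,\rho_\kappa,\tau_\kappa$. They satisfy
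\begin{equation}
\rho_\kappa(\x)^p/2\le\kappa\,\tau_\kappa(\x)\le2\rho_\kappa(\x)^p.
\label{eq:fixed}
\end{equation}

Start from $\kappa=2M$, where $\tau_\kappa(Q)\le1\le D$. Keep halving $\kappa$ until either $\kappa\le\eta\zeta^2/(4D)$ or $\tau_{\kappa/2}(Q)>D$. The final $\kappa$ satisfies $\tau_\kappa(Q)\le D$. Let $\cS_Q$ be spanned by the eigenvectors of $C_\kappa$ with eigenvalue above $\kappa/\eta$. Each contributes more than $1/(1+\eta)$ to $\tau_\kappa(Q)=\tr((C_\kappa+\kappa I)^{-1}C_\kappa)$, which gives the dimension bound. Moreover, $d(\x,\cS_Q)^2\le(1+1/\eta)\rho_\kappa(\x)^2$. By \eqref{eq:fixed},
\begin{equation}
d^{(p)}(Q,\cS_Q)^p\le(2/\eta)^{p/2}\cdot2\kappa D.
\label{eq:all}
\end{equation}
If $\kappa\le\eta\zeta^2/(4D)$, the right side is at most $\zeta^p$, and we take $\pi_Q$ uniform.

Otherwise let $\kappa':=\kappa/2$, and take $\pi_Q$ proportional to $\tau_{\kappa'}$. Suppose that $\pi_Q(J)\ge(1+2\eta)n/D$, so that $\tau_{\kappa'}(J)\ge(1+2\eta)n$. Let $\cF$ attain $d_n^{(p)}(J)$, and let
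\[
J':=\{\x\in J\ |\ d(\x,\cF)\le\eta\,\rho_{\kappa'}(\x)\}.
\]
Parts (4) and (2) of Lemma~\ref{lem:basic} give
\[
\tau_{\kappa'}(J')\le n+\frac1{\kappa'}\sum_{\x\in J'}w_{\kappa'}(\x)\,d(\x,\cF)^2\le n+\eta^2\tau_{\kappa'}(J').
\]
Hence $\tau_{\kappa'}(J')\le n/(1-\eta^2)\le(1+\eta)n$. By \eqref{eq:fixed} and the definition of $J'$,
\[
\eta n\le\tau_{\kappa'}(J\setminus J')\le(4/\kappa)\,\eta^{-p}\,d_n^{(p)}(J)^p.
\]
Substituting this bound on $\kappa$ into \eqref{eq:all} yields
\[
d^{(p)}(J,\cS_Q)\le\sqrt{2/\eta}\cdot\eta^{-1}\big(8D/(\eta n)\big)^{1/p}d^{(p)}_n(J)\le12\eta^{-5/2}(D/n)\,d^{(p)}_n(J).
\]
This is the required estimate. \qed

\begin{thm}\label{thm:lp}
Fix $p\in[1,\infty]\setminus\{2\}$ and $\alpha,\beta>1$ with $1/\alpha+1/\beta<1$. There are a constant $\gamma=\gamma(\alpha,\beta)$ and a deterministic algorithm that, given $P$ in the unit ball and $\zeta\in(0,1)$, outputs a subspace $\cS$ of dimension at most $\alpha n$ with
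\[
e^{(p)}_{\beta t}(P,\cS)\le\gamma\cdot\opt^{(p)}_{n,t}(P)+\zeta.
\]
Its runtime is polynomial in $M$, $N$ and $\log(1/\zeta)$. If $p>2$, then $\gamma$ can be any constant greater than $1$ that satisfies \eqref{eq:region}.
\end{thm}

\noindent\textit{Proof:} If $\alpha n\ge N$, return $\R^N$. Otherwise let $\phi:=1-1/\beta>1/\alpha$. We apply Lemma~\ref{lem:peel} with one of the rules above, after dividing $\zeta$ by a suitable constant.

For $p<2$, choose $\eta\in(0,1/2]$ with $(1+\eta)(1+2\eta)\le\alpha\phi$, and use Lemma~\ref{lem:small} with $D=(1+2\eta)n/\phi$. The dimension is at most $\alpha n$, and we may take $\gamma=12\alpha\eta^{-5/2}$.

For $2<p<\infty$, use Lemma~\ref{lem:large} with $D=n/\phi$. By \eqref{eq:region} we have $D/(1-\gamma^{-2})<\alpha n<N$.

For $p=\infty$, choose $\gamma'\in(1,\gamma)$ that still satisfies \eqref{eq:region}. Run the previous case with $\gamma'$ and the exponent $q:=\max\{4,\ln M/\ln(\gamma/\gamma')\}$. Then
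\[
e^{(\infty)}_{\beta t}(P,\cS)\le e^{(q)}_{\beta t}(P,\cS)\le\gamma'M^{1/q}\,\opt^{(\infty)}_{n,t}(P)+\zeta\le\gamma\cdot\opt^{(\infty)}_{n,t}(P)+\zeta.
\]
The runtime is polynomial because $q=O(\log M)$. \qed

\section{Optimality of the Trade-off}
\label{sec:hard}

We now show that the curve $1/\alpha+1/\beta=1$ cannot be crossed, even when the inliers lie exactly on a subspace. Encoding a graph by the supports of vectors follows \cite{HM,BK}. Theorem~\ref{thm:man} corresponds to the point $\alpha=\beta=2$, and a graph product reaches the rest of the curve.

\begin{thm}\label{thm:hard}
Assume the SSEH, and fix $\alpha,\beta\ge1$ with $1/\alpha+1/\beta>1$. Given $P\subset\mathbb{Z}^N$, $n$ and $t$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(a)] some subspace of dimension at most $n$ contains all but at most $t$ points of $P$;
\item[(b)] every subspace of dimension at most $\lceil\alpha n\rceil$ misses more than $\beta t$ points of $P$.
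\end{enumerate}
Consequently, for every $p\in[1,\infty]$ and every finite $\gamma$, computing an $(\alpha,\beta,\gamma)$-approximation is NP-hard.
\end{thm}

\noindent\textit{Proof:} Choose a dyadic rational $\mu=k/2^h$ with $1-1/\beta<\mu<1/\alpha$. Then choose $\delta>0$ so small that
\begin{equation}
\alpha(\mu+h\delta)<1-2h\delta\qquad\text{and}\qquad\beta(1-\mu+h\delta)<1-(h+1)\delta.
\label{eq:delta}
\end{equation}
Take an instance of Theorem~\ref{thm:man} with sides $L$ and $R$ of size $m$, where we may assume $m$ is large. Let $H$ be its bipartite complement. In case (Y) there are sets $L_0\subseteq L$ and $R_0\subseteq R$, each of density within $\delta$ of $1/2$, such that all $H$-neighbors of $L_0$ lie in $R_0$. In case (N), any subsets of $L$ and $R$ of density at least $\delta$ are joined by an edge of $H$.

Let $H^h$ be the graph on $L^h$ and $R^h$ in which two tuples are adjacent when they are adjacent in every coordinate. Each side has $N:=m^h$ vertices.

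In case (Y), let $\mathcal U\subseteq\{0,1\}^h$ consist of the $k$ strings that are largest as binary numbers. This set is closed under changing a $0$ to a $1$. Let $L_1$ consist of the tuples in $L^h$ whose pattern of membership in $L_0$ lies in $\mathcal U$, and define $R_1$ from $R_0$ in the same way. Then all neighbors of $L_1$ lie in $R_1$. Coupling each coordinate with a fair coin shows that both sets have density within $h\delta$ of $\mu$.

In case (N), any $U\subseteq L^h$ and $W\subseteq R^h$ of density at least $h\delta$ are joined by an edge. This follows by induction on $h$. For $h\ge2$, the first coordinates over which the fiber of $U$ has density at least $(h-1)\delta$ form a set of density at least $\delta$, and the same holds for $W$. Choose an edge of $H$ between these two sets, and apply the inductive hypothesis to the two fibers.

We now define $P$. Index the standard basis of $\R^N$ by $R^h$, and let $M_0:=\lceil N/\delta\rceil$. For each $u\in L^h$, with neighbors $v_1,\dots,v_g$, include the points
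\[
\x_{u,s}:=\sum_{j=1}^gs^j\,{\bf e}_{v_j},\qquad s=1,\dots,M_0.
\]
By the Vandermonde determinant, any $g$ of these span the same subspace as ${\bf e}_{v_1},\dots,{\bf e}_{v_g}$. There are $M=NM_0$ points, and their bit length is polynomial in $m$. Set $n:=\lfloor(\mu+h\delta)N\rfloor$ and $t:=\lfloor(1-\mu+h\delta)M\rfloor$.

In case (Y), the coordinate subspace indexed by $R_1$ contains every $\x_{u,s}$ with $u\in L_1$. This gives (a).

In case (N), suppose that a subspace $\cS$ misses at most $\beta t$ points. By \eqref{eq:delta} it contains at least $(h+1)\delta M$ points. Let $U$ be the set of $u$ for which $\cS$ contains at least $N$ of the points $\x_{u,s}$. The vertices outside $U$ account for at most $N^2\le\delta M$ points of $\cS$, so $|U|\ge h\delta N$. Hence $U$ has more than $(1-h\delta)N$ neighbors, and $\cS$ contains ${\bf e}_v$ for each such neighbor $v$. By \eqref{eq:delta}, $\dim\cS>(1-h\delta)N\ge\lceil\alpha n\rceil$ for large $m$. This gives (b).

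Finally, an $(\alpha,\beta,\gamma)$-approximation has trimmed error zero in case (a), and positive trimmed error in case (b). \qed

\begin{rem}
An additive error as in Theorem~\ref{thm:lp} does not avoid this hardness. In case (b), any $M-\beta t$ or more of the points form an integer matrix $X$ of rank greater than $\lceil\alpha n\rceil$. Its nonzero singular values have product at least $1$, so each is at least $\|X\|_F^{-N}$. The trimmed error of every admissible subspace is therefore at least $2^{-{\rm poly}(m)}$.

Three points remain open. Theorem~\ref{thm:hard} is conditional on the SSEH. For $p\ne2$ we have not determined the best $\gamma$, nor what happens on the curve itself. Finally, Theorem~\ref{thm:main} uses a number of SVDs that is linear in $t$, and we do not know whether a logarithmic number, as in \cite{IK}, can give the same guarantee.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:basic}}
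\label{app}

\begin{enumerate}
\item A subspace that is optimal for $J'$ has no larger error on $J$.

\item If $\Pi$ is the orthogonal projection onto $\cF$, the weighted error equals $\tr B-\tr(\Pi B)$. By Ky Fan's maximum principle, the largest value of $\tr(\Pi B)$ over projections of rank at most $n$ is $\sum_{j\le n}\lambda_j(B)$.

\item Put $A:=C-\theta I$. For every $Z\in\cZ_D$,
\[
\tr(ZC)=\theta D+\tr A_+-\tr\big((I-Z)A_+\big)-\tr(ZA_-)\le\theta D+\tr A_+.
\]
Fewer than $D$ eigenvalues of $C$ exceed $\theta$, and at least $D$ are at least $\theta$. So equality holds for a suitable $Z$ that is diagonal in an eigenbasis of $C$, and hence for every maximizer. A product of two positive semidefinite matrices with trace zero vanishes, so a maximizer satisfies $ZA_+=A_+$ and $ZA_-=0$. Thus $ZA=A_+$. This matrix is symmetric, so $Z$ commutes with $C$, and the remaining claims follow.

\item Since $(C+\kappa I)^{-1}\preceq(B+\kappa I)^{-1}$, the trace is at most $\sum_j\lambda_j(B)/(\lambda_j(B)+\kappa)$. Bound each of the first $n$ terms by $1$, and each later term by $\lambda_j(B)/\kappa$.
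\end{enumerate}

\end{document}
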